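\documentclass[a4paper,10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ct}[1]{\langle #1\rangle}
\DeclareMathOperator{\wex}{wex}
\DeclareMathOperator{\cro}{cr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{A telescoping proof of the $q$-tangent and $q$-secant formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Josuat-Vergès showed that the $q$-tangent and $q$-secant numbers are signed
enumerations of permutations and derangements by crossings, and he gave closed
formulas for them. We prove these four results with a single first-order
$q$-difference operator. The constant function $1$ is a telescoping sum of rational
eigenfunctions of this operator, and both closed formulas follow after one
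cancellation of terms in pairs. No $q$-binomial coefficient or hypergeometric
transformation is needed.
\end{abstract}

\maketitle

\section{Introduction}

The Euler number $E_n$ is the coefficient of $x^n/n!$ in $\tan x+\sec x$. By a theorem
of André \cite{An}, it counts the alternating permutations of size $n$. We are concerned
with the following $q$-analog, due to Han, Randrianarivony and Zeng \cite{HRZ}. We write
$[h]=\frac{1-q^h}{1-q}$.

\begin{defn}
The $q$-secant numbers ($\delta=0$) and the $q$-tangent numbers ($\delta=1$) are the
coefficients in the expansion
\begin{equation}\label{def}
\sum_{n\geq0}E_{2n+\delta}(q)\,x^n=
\cfrac{1}{1-\cfrac{[1][1+\delta]x}{1-\cfrac{[2][2+\delta]x}{1-\cdots}}}.
\end{equation}
\end{defn}

Chebikin \cite{Ch} showed that $E_n(q)$ counts alternating permutations by occurrences of
the pattern $31$-$2$. Josuat-Vergès \cite{JV} related it to two other statistics. For
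$\sigma\in\mathfrak S_n$, let $\wex(\sigma)$ be the number of {\it weak exceedances}, that
is, of indices $i$ with $\sigma(i)\geq i$. Let $\cro(\sigma)$ be the number of
{\it crossings}, that is, of pairs $(i,j)$ with $i<j\leq\sigma(i)<\sigma(j)$ or
$\sigma(i)<\sigma(j)<i<j$. Let $\mathfrak D_n$ be the set of derangements in
$\mathfrak S_n$. His first two theorems refine identities of Euler and Roselle.

\begin{thm}\label{th1}
For $n\geq1$,
\[
\sum_{\sigma\in\mathfrak S_n}(-1)^{\wex(\sigma)}q^{\cro(\sigma)}=
\begin{cases}
0&\text{for $n$ even,}\\
(-1)^{\frac{n+1}2}E_n(q)&\text{for $n$ odd.}
\end{cases}
\]
\end{thm}

\begin{thm}\label{th2}
For $n\geq0$,
\[
\sum_{\sigma\in\mathfrak D_n}\big(-\tfrac1q\big)^{\wex(\sigma)}q^{\cro(\sigma)}=
\begin{cases}
\big(-\tfrac1q\big)^{\frac n2}E_n(q)&\text{for $n$ even,}\\
0&\text{for $n$ odd.}
\end{cases}
\]
\end{thm}

The sign in Theorem \ref{th1} is printed as $(-1)^{(n-1)/2}$ in the preprint version of
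\cite{JV}. The case $n=1$ shows that it must be the one above, as in \cite{SZ}. The other
two theorems are closed formulas of Touchard-Riordan type.

\begin{thm}\label{th3}
For $n\geq0$,
\[
E_{2n+1}(q)=\frac1{(1-q)^{2n+1}}\sum_{k=0}^n
\left(\tbinom{2n+1}{n-k}-\tbinom{2n+1}{n-k-1}\right)
\sum_{i=0}^{2k+1}(-1)^{i+k}q^{i(2k+2-i)}.
\]
\end{thm}

\begin{thm}\label{th4}
For $n\geq0$,
\[
E_{2n}(q)=\frac1{(1-q)^{2n}}\sum_{k=0}^n
\left(\tbinom{2n}{n-k}-\tbinom{2n}{n-k-1}\right)
\sum_{i=0}^{2k}(-1)^{i+k}q^{i(2k-i)+k}.
\]
\end{thm}

Shin and Zeng \cite{SZ} gave short proofs of Theorems \ref{th1} and \ref{th2} by continued
fractions. The closed formulas have required more work. In \cite{JV} they are deduced from
the enumerations of permutations and rook placements in \cite{CJPR,JVr}, and also from a
decomposition of paths, a T-fraction and Heine's transformation. They were later derived
from a formula for Al-Salam-Chihara moments and $q$-binomial summations \cite{JVp}.
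Josuat-Vergès and Kim \cite{JK} proved Theorem \ref{th4} by bijections on configurations in
a staircase shape, and again by a functional equation for a T-fraction. Kim \cite{Ki}
extended the first of these methods to Theorem \ref{th3}. Prodinger \cite{Pr} gave an
elementary induction for Theorem \ref{th4}. It starts from explicit double sums of products
of $q$-binomial coefficients, whose recurrence is verified by computer; for the tangent
case he uses Heine's transformation.

Our proof imitates a classical derivation of Euler's identity
\begin{equation}\label{euler}
\sum_{\sigma\in\mathfrak S_n}y^{\wex(\sigma)}=(1-y)^{n+1}\sum_{i\geq0}i^ny^i,
\end{equation}
in which a differential operator is applied $n$ times to a geometric series of
eigenfunctions. In the $q$-analog, the geometric series becomes a telescoping sum. We keep
$y$ as a formal variable until all but finitely many terms have cancelled, and then put
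$y=-1$ or $y=-1/q$. The same computation thus produces both formulas, including their
binomial factors, without knowing them in advance.

The closest earlier work is that of Kasraoui, Stanton and Zeng \cite[Section 3]{KSZ}. In
proving Williams' formula for $q$-Eulerian numbers \cite{Wi}, they obtain an equivalent form
of our intermediate series \eqref{series}, using orthogonal polynomials, partial fractions
and a ${}_1\phi_1$ summation. Our contribution is to get this series by telescoping and to
pass from it directly to the closed formulas. The only result we use without proof is the
standard expansion of \eqref{def} in Dyck paths \cite{Fl}.

\medskip

Section \ref{sec2} introduces the operator and recalls its link with permutations. The main
computation is in Section \ref{sec3}. We deduce Theorems \ref{th1} and \ref{th3} in Section
\ref{sec4}, and Theorems \ref{th2} and \ref{th4} in Section \ref{sec5}.

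\section{Notation and preliminaries}\label{sec2}

\subsection{Operators and weighted paths}
We work in the ring $\mathbb Q(q)[[y,z]]$, and write its elements as functions of $z$. For
an operator $X$, let $\ct{X}$ be the value of $X1$ at $z=0$. Suppose that
\[
Xz^h=a_hz^{h+1}+b_hz^h+c_hz^{h-1},\qquad c_0=0,
\]
and that $X$ is linear over $\mathbb Q(q)[[y]]$. Then $\ct{X^n}$ is the total weight of
Motzkin paths of length $n$, where steps $\nearrow$, $\rightarrow$, $\searrow$ from height
$h$ have weights $a_h$, $b_h$, $c_h$. Each step from $h-1$ to $h$ is matched with a step from
$h$ to $h-1$, so this total depends only on $b_h$ and $\lambda_h=a_{h-1}c_h$.

By \cite{Fl}, definition \eqref{def} says that $E_{2n+\delta}(q)$ is the total weight in
length $2n$ when $b_h=0$ and $\lambda_h=[h][h+\delta]$. Hence, if $b_h=0$ and
$\lambda_h=s[h][h+\delta]$ for a constant $s$, then
\begin{equation}\label{dyck}
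\ct{X^{2n}}=s^nE_{2n+\delta}(q)\qquad\text{and}\qquad\ct{X^{2n+1}}=0.
\end{equation}

We define the $q$-derivative $D$ and the operator $T$ by
\[
Df=\frac{f(z)-f(qz)}{(1-q)z},\qquad Tf=(1+z)\,D\big((1+yz)f\big).
\]
From $Dz^h=[h]z^{h-1}$ and $[h+1]=1+q[h]$, we get
\begin{equation}\label{T}
Tz^h=y[h+1]z^{h+1}+\big(y+(1+qy)[h]\big)z^h+[h]z^{h-1}.
\end{equation}

\subsection{Permutations and Motzkin paths}
The next proposition is the Foata-Zeilberger encoding \cite{FZ}, as applied to crossings by
Corteel \cite{Co}. We recall the argument for completeness. It is needed only for Theorems
\ref{th1} and \ref{th2}.

\begin{prop}\label{perm}
We have
\[
\sum_{\sigma\in\mathfrak S_n}y^{\wex(\sigma)}q^{\cro(\sigma)}=\ct{T^n},\qquad
\sum_{\sigma\in\mathfrak D_n}y^{\wex(\sigma)}q^{\cro(\sigma)}=\ct{(T-y)^n}.
\]
\end{prop}

\begin{proof}
Place $1,\dots,n$ on a line. Join $i$ to $\sigma(i)$ by an upper arc if $\sigma(i)>i$, and by
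a lower arc if $\sigma(i)<i$. A crossing is either a pair of arcs on the same side whose ends
interlace, or a pair of upper arcs with a common end.

Build this diagram from left to right, keeping each arc open until its right end is reached,
and count a crossing when the first of its two arcs is closed. A closing arc interlaces with
exactly those open arcs on its side that were opened after it. So choosing one of $h$ open
arcs to close contributes $1+q+\dots+q^{h-1}=[h]$. When $h$ arcs are open on each side, the
next point does one of the following:
\begin{itemize}
\item it opens an arc on each side: a step $\nearrow$ of weight $y$;
\item it is a fixed point: a step $\rightarrow$ of weight $y$;
\item it closes an upper arc and opens another one: a step $\rightarrow$ of weight $qy[h]$,
where the factor $q$ counts the crossing formed by these two arcs;
\item it closes a lower arc and opens another one: a step $\rightarrow$ of weight $[h]$;
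\item it closes an arc on each side: a step $\searrow$ of weight $[h]^2$.
\end{itemize}
Permutations correspond bijectively to sequences of $n$ such choices that leave no arc open.
We obtain $b_h=y+(1+qy)[h]$ and $\lambda_h=y[h]^2$, as in \eqref{T}. Forbidding fixed points
subtracts $y$ from $b_h$.
\end{proof}

\section{Eigenfunctions and ballot numbers}\label{sec3}

We shift and rescale $T$ by setting
\begin{equation}\label{M}
M=(1+y)+(q-1)T=(1+qy)+(q-1)(T-y).
\end{equation}
By the definition of $T$, this means that
\begin{equation}\label{Mf}
z\,Mf=(1+z)(1+qyz)f(qz)-(1+yz^2)f(z).
\end{equation}
So, when $uv=y$, the equation $Mf=(u+v)f$ is equivalent to
\begin{equation}\label{eigen}
(1+z)(1+qyz)f(qz)=(1+uz)(1+vz)f(z).
\end{equation}
For $u=q^i$, it is solved by a finite product.

\begin{lem}\label{tel}
For $i\geq0$, let
\[
\varphi_i(z)=\frac{\prod_{r=0}^{i-1}(1+q^rz)}{\prod_{r=0}^{i}(1+q^{-r}yz)}
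\qquad\text{and}\qquad w_i=y^iq^{-i(i-1)}.
\]
Then
\[
M\varphi_i=(q^i+q^{-i}y)\varphi_i\qquad\text{and}\qquad
1=\sum_{i\geq0}(w_i-w_{i+1})\varphi_i.
\]
\end{lem}

\begin{proof}
Cancelling common factors gives
\[
\frac{\varphi_i(qz)}{\varphi_i(z)}=\frac{1+q^iz}{1+z}\cdot\frac{1+q^{-i}yz}{1+qyz},
\]
which is \eqref{eigen} with $u=q^i$ and $v=q^{-i}y$. Next, let
$\psi_i=w_i\prod_{r=0}^{i-1}\frac{1+q^rz}{1+q^{-r}yz}$. Since $w_{i+1}=q^{-2i}y\,w_i$, we have
\[
\psi_i-\psi_{i+1}=\big(w_i(1+q^{-i}yz)-w_{i+1}(1+q^iz)\big)\varphi_i
=(w_i-w_{i+1})\varphi_i.
\]
As $\psi_i$ is divisible by $y^i$, the sum over $i\geq0$ converges as a power series in $y$,
and it telescopes to $\psi_0=1$.
\end{proof}

The following identity contains both closed formulas. Up to a binomial transform, it is the
enumeration of permutations found in \cite{CJPR,JVr}.

\begin{prop}\label{main}
For $n\geq0$,
\begin{equation}\label{mom}
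\ct{M^n}=\sum_{k=0}^{\lfloor n/2\rfloor}\left(\tbinom nk-\tbinom n{k-1}\right)
\sum_{i=0}^{n-2k}y^{k+i}q^{i(n+1-2k-i)}.
\end{equation}
\end{prop}

\begin{proof}
The operator $M^n$ preserves divisibility by powers of $y$, so it can be applied term by term
to the expansion of $1$ in Lemma \ref{tel}. Since $\varphi_i(0)=1$, setting $z=0$ gives
\begin{equation}\label{series}
\ct{M^n}=\sum_{i\geq0}y^iq^{-i(i-1)}(1-q^{-2i}y)(q^i+q^{-i}y)^n.
\end{equation}
Put $\beta_k=\binom nk-\binom n{k-1}$, so that $(1-x)(1+x)^n=\sum_{k=0}^{n+1}\beta_kx^k$.
With $x=q^{-2i}y$, the series \eqref{series} becomes
\[
\ct{M^n}=\sum_{k=0}^{n+1}\beta_k\sum_{i\geq0}t(k,i),
\qquad\text{where}\quad t(k,i)=y^{k+i}q^{i(n+1-2k-i)}.
\]
For $0\leq k\leq n/2$ and $d=n+1-2k$, we have
\[
\beta_{n+1-k}=-\beta_k,\qquad t(n+1-k,i)=y^{k+d+i}q^{-i(d+i)}=t(k,i+d).
\]
So the terms of index $n+1-k$ cancel exactly the terms of index $k$ with $i\geq d$. If $n$ is
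odd, the unpaired index $k=\frac{n+1}2$ has $\beta_k=0$. The remaining terms are those of
\eqref{mom}.
\end{proof}

By \eqref{T} and \eqref{M}, $\ct{M^n}$ is a polynomial in $y$. Thus \eqref{mom} is an identity
between polynomials, and we may now specialize $y$.

\section{Permutations and $q$-tangent numbers}\label{sec4}

In this section $y=-1$, and the operators act on polynomials in $z$.

\begin{proof}[Proof of Theorem \ref{th1}]
Let $Sf=D\big((1-z^2)f\big)$. Then $T\big((1+z)f\big)=(1+z)Sf$ and $T1=-(1+z)$. Hence
$T^n1=-(1+z)S^{n-1}1$ for $n\geq1$, and so $\ct{T^n}=-\ct{S^{n-1}}$. Since
\[
Sz^h=-[h+2]z^{h+1}+[h]z^{h-1},
\]
the operator $S$ has $b_h=0$ and $\lambda_h=-[h][h+1]$. By \eqref{dyck}, for $n\geq0$,
\begin{equation}\label{tan}
\ct{T^{2n+1}}=(-1)^{n+1}E_{2n+1}(q)\qquad\text{and}\qquad\ct{T^{2n+2}}=0.
\end{equation}
The theorem follows from Proposition \ref{perm}.
\end{proof}

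\begin{proof}[Proof of Theorem \ref{th3}]
Here $M=(q-1)T$, so \eqref{tan} gives
$(1-q)^{2n+1}E_{2n+1}(q)=(-1)^n\ct{M^{2n+1}}$. We apply \eqref{mom} with exponent $2n+1$, and
replace $k$ by $n-k$:
\[
(-1)^n\ct{M^{2n+1}}=\sum_{k=0}^n\left(\tbinom{2n+1}{n-k}-\tbinom{2n+1}{n-k-1}\right)
\sum_{i=0}^{2k+1}(-1)^{i+k}q^{i(2k+2-i)}.\qedhere
\]
\end{proof}

\begin{rem}
Passing from $T$ to $S$ is an operator form of the contraction of continued fractions used in
\cite{SZ}. It replaces the passage to large Laguerre histories in \cite{JV}.
\end{rem}

\section{Derangements and $q$-secant numbers}\label{sec5}

In this section $y=-1/q$. The first proof is the cancellation of horizontal steps observed in
\cite{JV}.

\begin{proof}[Proof of Theorem \ref{th2}]
Since $1+qy=0$, equation \eqref{T} shows that $T-y$ has $b_h=0$ and $\lambda_h=y[h]^2$. By
\eqref{dyck},
\begin{equation}\label{sec}
\ct{(T-y)^{2n}}=y^nE_{2n}(q)\qquad\text{and}\qquad\ct{(T-y)^{2n+1}}=0.
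\end{equation}
The theorem follows from Proposition \ref{perm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th4}]
Here $M=(q-1)(T-y)$, so \eqref{sec} gives $(1-q)^{2n}E_{2n}(q)=y^{-n}\ct{M^{2n}}$. We apply
\eqref{mom} with exponent $2n$, and replace $k$ by $n-k$:
\[
y^{-n}\ct{M^{2n}}=\sum_{k=0}^n\left(\tbinom{2n}{n-k}-\tbinom{2n}{n-k-1}\right)
\sum_{i=0}^{2k}y^{i-k}q^{i(2k+1-i)}.
\]
At $y=-1/q$, the inner summand equals $(-1)^{i+k}q^{i(2k-i)+k}$.
\end{proof}

\section{Final remarks}

For general $y$, Lemma \ref{tel} and \eqref{M} give $T\varphi_i=[i](1-q^{-i}y)\varphi_i$.
Applying $T^n$ instead of $M^n$ to the expansion of $1$, we find
\[
\sum_{\sigma\in\mathfrak S_n}y^{\wex(\sigma)}q^{\cro(\sigma)}
=\sum_{i\geq0}y^iq^{-i(i-1)}(1-q^{-2i}y)(1-q^{-i}y)^n[i]^n.
\]
This is the series of \cite{KSZ}, and it reduces to \eqref{euler} at $q=1$. For $n\geq1$, the
coefficient of $y^k$ is
\[
\sum_{j=0}^{k-1}(-1)^j[k-j]^nq^{k(j-k)}\left(\tbinom njq^{k-j}+\tbinom n{j-1}\right),
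\]
so the lemma also proves Williams' formula \cite{Wi}.

\medskip

The ingredients of Section \ref{sec3} have classical counterparts. A $q$-difference operator
already underlies the definition of $E_n(q)$ in \cite{HRZ}. After rescaling, \eqref{eigen} is
the equation for the generating function of the Al-Salam-Chihara polynomials $Q_n(x;a,b|q)$
with $ab=q$. That function is a quotient of infinite products, and the $\varphi_i$ are cases
in which it is rational. The series \eqref{series} is a formal version of the discrete
orthogonality measure that Askey and Ismail \cite{AI} found for these polynomials when $q>1$.

\end{document}
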